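\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\case[1]{\paragraph{Case #1.}}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\seg}[1]{\overline{#1}}
\newcommand{\ray}[1]{\overrightarrow{#1}}

\title{Covering a Simple Polygon with Fewer than $n/3$ Beacons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{beacon} is a point of a polygon that draws all other points towards itself. A point travels straight while it can, slides along the boundary when it cannot, and stops as soon as it can get no closer. A set of beacons \emph{covers} the polygon if every point reaches at least one of them.

A beacon attracts everything that it sees, so by the art gallery theorem $\lfloor n/3\rfloor$ beacons cover any simple polygon with $n$ vertices. No better upper bound has been known. The best lower bound is $\lfloor 4n/13\rfloor$, and Biro conjectured in 2013 that the upper bound is tight.

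In this paper, we disprove the conjecture. We show that $\lfloor(16n+3)/49\rfloor$ beacons, placed at vertices, always suffice. The proof uses half-planes like those used to compute inverse attraction regions. We also show that the corresponding bound $\lfloor(n+h)/3\rfloor$ for polygons with $h$ holes is not tight for any fixed $h$.
\end{abstract}

\section{Introduction}
Suppose that the nodes of a dense sensor network forward each message to the neighbor that is closest to its destination. This protocol needs no routing tables, but a message may get stuck behind an obstacle. It is therefore natural to ask how many base stations must be installed so that every node can deliver its messages to at least one of them.

Biro \etal~\cite{BGIKM11} proposed a geometric model of this situation. Let $P$ be a simple polygon with $n$ vertices, and let $b\in P$ be a \emph{beacon}. A point $p\in P$ moves straight towards $b$ whenever this is possible within $P$. When an edge blocks the way, $p$ slides along the edge in the direction that decreases its distance to $b$. We say that $b$ \emph{attracts} $p$ if this motion ends at $b$. The points attracted by $b$ form its \emph{attraction region},\footnote{As in~\cite{KKLR}, attraction regions are taken to be closed.} and the beacon positions that attract $p$ form the \emph{inverse attraction region} of $p$. A set of beacons \emph{covers} $P$ if the union of their attraction regions is $P$.

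Since visibility implies attraction, Chv\'atal's art gallery theorem~\cite{C75} shows that $\lfloor n/3\rfloor$ beacons cover $P$. Biro \etal~\cite{BGIKM13} constructed polygons that require $\lfloor 4n/13\rfloor$ beacons. Biro~\cite{B13} conjectured that $\lfloor n/3\rfloor$ is the right answer, so that in the worst case beacons would be no stronger than ordinary guards. He made the same conjecture for the bound $\lfloor(n+h)/3\rfloor$ in polygons with $h$ holes (see Cleve and Mulzer~\cite[Table~1]{CM} for these bounds and conjectures). To our knowledge, neither upper bound has been improved since.

In this paper, we prove that
\[
\left\lfloor\frac{16n+3}{49}\right\rfloor
\]
vertex beacons cover every simple polygon. This is less than $\lfloor n/3\rfloor$ for every multiple of three starting at $n=12$, and for all $n\ge108$. Thus Biro's conjecture is false. For $n=12,15,\dots,39$ our bound equals the lower bound. We do not determine the asymptotic constant, which now lies between $4/13\approx0.308$ and $16/49\approx0.327$. For polygons with holes we improve on $\lfloor(n+h)/3\rfloor$ whenever $n\ge341h+108$.

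Kostitsyna, Kouhestani, Langerman and Rappaport~\cite{KKLR} describe the inverse attraction region of a point by \emph{constraining half-planes}, each of which records the beacon positions that are ruled out by one reflex vertex. We borrow the term for half-planes orthogonal to an edge, and use these to show that, in a suitable triangulation, a point is attracted not only by the three corners of its triangle but also by a fourth vertex nearby. The only exceptions are certain ears, which we call \emph{traps}. A trap forces two very small angles, so there are at most $(2n+3)/7$ traps. We then construct seven covers that together use each vertex twice, with one additional beacon for each trap. The smallest of them gives the bound.

\subsection*{Related work}
For orthogonal polygons the coverage problem is solved: Bae \etal~\cite{BSV} showed that the tight bound is $\lfloor n/6\rfloor$. They also pointed out the main obstacle to inductive proofs, namely that a trajectory in a subpolygon may slide on the cut and then fail in the whole polygon. We avoid it by only using slides on true edges. Bounds on the number of beacons needed for routing were given by Biro \etal~\cite{BGIKM13}, by Shermer~\cite{S15} for orthogonal polygons, and by Cleve and Mulzer~\cite{CM} in three dimensions.

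Algorithms for attraction regions and their inverses were developed by Biro \etal~\cite{BIKM}, Kouhestani \etal~\cite{KRS} and Kostitsyna \etal~\cite{KKLR}. Half-planes orthogonal to the edges at a reflex vertex already appear in~\cite{B13,KRS}. Our proofs do not depend on the results of these papers.

Obtaining several covers from one coloring of a triangulation is the idea of Fisk~\cite{F78}. In his work on dominating sets, Tokunaga~\cite{T13} used a $4$-coloring in which any two adjacent triangles show all four colors. Our coloring is a more flexible version of his. It gives two colors to each vertex, as the $2$-tone colorings studied in~\cite{Bi23} do.

\section{Preliminaries}
Two points \emph{see} each other if the segment between them lies in the closed polygon $P$. If $a$ and $b$ see a vertex $c$, then $\angle acb$ is measured through the interior of $P$, and may exceed $\pi$.

Let $c$ be an endpoint of an edge $e$. The \emph{constraining half-plane} $H(c,e)$ is the open half-plane that contains $e\setminus\{c\}$ and is bounded by the line through $c$ orthogonal to $e$. We only need trajectories with at most one slide. We say that a vertex $d$ \emph{pulls} a point $p$ if $p$ sees $d$, or if there is an edge $e$ with an endpoint $c$ such that
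\[
d\notin H(c,e),\qquad c\text{ sees }d,\qquad p\text{ sees }c\text{ and a point of }e\cap\seg{pd}.
\]
In the second case $d$ pulls $p$ \emph{via} $e$ and $c$. All these conditions are closed, so the points pulled by $d$ form a closed set. A \emph{pulling set} is a set of vertices that together pull all points of $P$.

\begin{lemma}\label{lem:pull}
Every pulling set covers $P$.
\end{lemma}
\begin{proof}
Attraction regions are closed, so it suffices to consider a point $p$ that lies on no line through two vertices. Suppose that $d$ pulls $p$ via $e$ and $c$, and that $p$ does not see $d$. Then $\seg{pd}$ first meets the boundary where it crosses $e$, and $d$ lies strictly on the outer side of the line of $e$. Since $d\notin H(c,e)$, the projection of $d$ on this line is at or beyond $c$. Thus $p$ slides to $c$, and from there moves straight to $d$.
\end{proof}

\begin{lemma}\label{lem:limit}
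Let $P_1,P_2,\dots$ be simple polygons whose vertices converge to the corresponding vertices of $P$. If every $P_j$ has a pulling set of size at most $k$, then so does $P$.
\end{lemma}
\begin{proof}
After passing to a subsequence, all the pulling sets consist of corresponding vertices. An interior point $p$ of $P$ lies in $P_j$ for all large $j$. Along a further subsequence, $p$ is pulled by the same vertex, always by sight or always via the same edge and endpoint. These conditions hold in the limit. Boundary points are then pulled by closedness.
\end{proof}

From now on we assume that no three vertices are collinear. We also assume that $n\ge5$, since otherwise one vertex sees all of $P$.

\begin{lemma}\label{lem:slide}
Let $abc$ and $bcd$ be triangles in $P$ on opposite sides of $\seg{bc}$, where $c$ and $d$ are vertices and $\seg{ac}$ is part of an edge. If $\pi<\angle acd\le3\pi/2$, then $d$ pulls every point of $abc$.
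\end{lemma}
\begin{proof}
The quadrilateral $acdb$ is reflex at $c$, and hence convex at $b$. So for $p\in abc$, the segment $\seg{pd}$ leaves $abc$ through $\seg{bc}$ or $\seg{ac}$. In the first case $p$ sees $d$. In the second case $d$ pulls $p$ via the edge containing $\seg{ac}$, because the bound on the angle places $d$ outside its constraining half-plane at $c$.
\end{proof}

\section{The structure of the triangulation}
Let $uvw$ be a triangle in $P$ whose corners are vertices, and let $\seg{uv}$ be a diagonal. A \emph{candidate} is a vertex $x$ such that $uvx$ is a triangle in $P$ on the other side of $\seg{uv}$. If the quadrilateral $wuxv$ is convex, we call $x$ a \emph{convex} candidate. Otherwise the quadrilateral is reflex at exactly one of $u$ and $v$, and we say that $x$ \emph{bends} at that vertex. When both triangles belong to a triangulation, we apply the same words to the diagonal $\seg{uv}$, and call $w$ and $x$ its \emph{apexes}.

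\begin{lemma}\label{lem:view}
Suppose that no candidate is convex. Then the rays $\ray{wu}$ and $\ray{wv}$ meet a common edge $e$ in points $q_u$ and $q_v$, at or beyond $u$ and $v$, such that the triangle $wq_uq_v$ lies in $P$.

If $q_u=u$, no candidate bends at $u$. Otherwise, let $f$ be the endpoint of $e$ beyond $q_u$. Move a point $r$ along $e$ from $q_u$ towards $f$ until $\seg{ur}$ contains a vertex $x_u\ne u$. If $\angle vux_u<\pi$, then the convex polygon $urq_vv$ lies in $P$, and $x_u$ is a candidate that bends at $u$. If not, no candidate bends at $u$. The symmetric statements hold for $v$, and define $x_v$.
\end{lemma}
\begin{proof}
Suppose that $w$ sees a vertex through the interior of $\seg{uv}$, and let $x$ be such a vertex closest to the line $uv$. The sides $\seg{wu}$ and $\seg{wx}$ of the triangle $wux$ lie in $P$. If this triangle contained other vertices, the one farthest from the line $ux$ would be visible from $w$ and closer to the line $uv$ than $x$. So $wux$ lies in $P$, and likewise $wvx$. Then $x$ is a convex candidate, a contradiction. Hence $w$ sees no vertex through $\seg{uv}$, and its whole view ends on one edge $e$.

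If $q_u=u$, then $e$ is incident to $u$ and leaves no room for a candidate that bends at $u$. Otherwise the swept triangle $uq_ur$ lies in $P$, and $x_u$ is the first vertex that $u$ sees after the direction of $q_u$. Thus every candidate $x$ that bends at $u$ satisfies $\angle vux_u\le\angle vux<\pi$. Conversely, if $\angle vux_u<\pi$, then $urq_vv$ is convex, lies in $P$, and contains $uvx_u$.
\end{proof}

We grow a triangulation from two adjacent \emph{initial} triangles, whose common diagonal is the \emph{base} of both. Whenever a triangle $uvw$ has a diagonal $\seg{uv}$ with no triangle on its other side, we add a triangle $uvx$ with base $\seg{uv}$ by the following rule.
\begin{enumerate}
\item If there is a convex candidate, let $x$ be any such candidate.
\item Otherwise, let $x$ be whichever of $x_u$ and $x_v$ is a candidate. If both are, and the base of $uvw$ bends at $u$ or at $v$, choose $x_u$ or $x_v$, respectively. Break any remaining tie arbitrarily.
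\end{enumerate}
A candidate always exists, so by Lemma~\ref{lem:view} the rule is well defined. The \emph{parent} of a triangle is its neighbor across its base.

If some four vertices span a convex quadrilateral in $P$, we take its two halves as the initial triangles. If not, we call $P$ \emph{rigid}. Any two triangulations of a simple polygon are connected by flips~\cite{HNU}, so a rigid polygon has only one triangulation, and we start with any two adjacent triangles of it. All candidates are then unique, so each initial triangle is also the one that the rule would choose from the other.

\subsection*{Constraining half-planes}
Let $t=uvx$ be a triangle with base $\seg{uv}$ and parent $uvw$. We call $t$ \emph{hooked}, with \emph{hook} $u$ and \emph{center} $v$, if its base bends at $u$ and there is a point $q$ on $\ray{vx}$, at or beyond $x$, such that
\begin{itemize}
\item the triangle $T=uvq$ lies in $P$, and $\seg{uq}$ is part of an edge $e_u$, and
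\item $\angle wuq>3\pi/2$.
\end{itemize}
Both $T$ and the parent then have an obtuse angle at $u$. If $\seg{ux}$ and $\seg{vx}$ are edges, then $q=x$ and $t$ is an \emph{ear}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!15] (-4.6,-2.8) rectangle (0,2);
\draw[dashed] (0,-2.8)--(0,2);
\draw[very thick] (0,0)--(-4,0)--(1,1.5);
\draw (1,1.5)--(0,0)--(-0.9,-1.8)--(-0.3,-2.3)--(2.6,-1.2)--(1,1.5);
\draw (-0.9,-1.8)--(1,1.5)--(-0.3,-2.3);
\node[below] at (-4,0) {$x=q$};
\node[above left] at (0,0) {$u$};
\node[above] at (1,1.5) {$v$};
\node[left] at (-0.9,-1.8) {$w_1$};
\node[below left] at (-0.3,-2.3) {$w_2$};
\node[right] at (2.6,-1.2) {$g=w_3$};
\node[below] at (-2,0) {$e_u$};
\node at (-1.2,0.4) {$t$};
\node at (-3.8,1.5) {$H$};
\end{tikzpicture}
\caption{\label{fig:hook} A hooked ear. The helper $g$ is the first neighbor of $v$ after $u$ that lies outside the constraining half-plane $H$.}
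\end{figure}

After a rigid motion and possibly a reflection, $u$ is the origin, $q$ lies on the negative horizontal axis, and $v$ lies in the open first quadrant (Figure~\ref{fig:hook}). Then $H=H(u,e_u)$ is the open left half-plane, and $w$ lies in the open third quadrant. We write $\varphi(a)$ for the direction of $\ray{va}$, varying continuously over the interior angle at $v$, with $\pi<\varphi(x)<\varphi(u)<3\pi/2$.

Let $w_0=u,\ w_1=w,\ w_2,\dots,w_m$ be the neighbors of $v$ in the triangulation, in counter-clockwise order up to the edge $\seg{vw_m}$. The \emph{helper} of $t$ is the first vertex $g=w_i$ with $i\ge1$ that is not in $H$. Note that $i\ge2$. We call $w_0,\dots,w_{i-1}$ the \emph{inner vertices} of $t$, and the diagonals that join them to $v$ its \emph{inner diagonals}. If there is no helper, all of $w_0,\dots,w_m$ are inner vertices.

Every inner vertex $w_j$ with $j\ge1$ lies in the open third quadrant. Indeed, by induction $\varphi(u)<\varphi(w_j)<\varphi(w_{j-1})+\pi<5\pi/2$, and no ray from $v$ in such a direction meets the closed second quadrant. We will use two consequences.
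\begin{itemize}
\item[(F1)] The directions of $x$ and of all inner vertices lie in $(\pi,3\pi/2)$.
\item[(F2)] Every inner vertex other than $u$ is farther from $v$ than $u$ is.
\end{itemize}

\begin{lemma}\label{lem:helper}
Let $t$ be hooked.
\begin{enumerate}
\item[(a)] Suppose that $t$ has a helper $g$. Let $p$ be a point of $t$, or a point of the parent outside $H$. If $\angle pvg\le\pi$, or if $t$ is an ear, then $g$ pulls $p$. Moreover, if $\angle uvg\le\pi$, then $u$ sees $g$.
\item[(b)] Suppose that $t$ has no helper, and that $\seg{vx}$ is a diagonal that bends at $v$. Then the apex $z$ across $\seg{vx}$ pulls every point of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For an inner vertex $w_j$, the part of $\ray{vw_j}$ beyond $w_j$ lies in $H$. So a segment that avoids $H$ can meet this ray only within $\seg{vw_j}$.

Assume that $\angle pvg\le\pi$. If $p$ lies in the parent and outside $H$, then $\seg{pg}$ avoids $H$. It crosses $\seg{vw_1},\dots,\seg{vw_{i-1}}$ in turn, and therefore lies in $P$. In particular, if $\angle uvg\le\pi$, then every point of $\seg{uv}$ sees $g$. If $p\in t$, then $\angle uvg\le\pi$, and $\seg{pg}$ meets $\ray{vu}$. Either it does so within $\seg{uv}$, and $p$ sees $g$, or it first leaves $T$ through $\seg{uq}$. In the latter case $g$ pulls $p$ via $e_u$ and $u$, since $g\notin H$.

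Now assume that $\angle pvg>\pi$ and that $t$ is an ear. Then $2\pi<\varphi(g)<5\pi/2$. Hence $g$ is higher than $v$, and $\seg{pg}$ passes $v$ on the side of $t$. If $p\notin t$, this segment avoids $H$, so it enters $t$ through $\seg{uv}$. Once in $t$, it does not go below the horizontal axis, so it leaves through the edge $\seg{vx}$. As $\pi<\angle xvg<3\pi/2$, the helper pulls $p$ via this edge and $v$.

(b) If $\angle pvz\le\pi$, then $p$ sees $z$. Otherwise $0<\varphi(z)<\pi/2$, so $z$ is higher than $v$. The segment $\seg{pz}$ then passes $v$ on the side of the parent, and meets the rays $\ray{vw_0},\dots,\ray{vw_m}$ in turn. It does not go below the horizontal axis, so it meets each of them within $\seg{vw_j}$. Thus $p$ sees the point where it meets the edge $\seg{vw_m}$. As $\pi<\angle w_mvz<3\pi/2$, the vertex $z$ pulls $p$ via this edge and $v$.
\end{proof}

\subsection*{Four types of triangles}
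We assign to each triangle $t$ exactly one type. The types require the following.
\begin{itemize}
\item \emph{Aided}: the apex across one side of $t$, its \emph{aiding side}, pulls every point of $t$.
\item \emph{Paired}: two sides of $t$ are diagonals that bend at their common vertex.
\item \emph{Trap}: $t$ is a hooked ear with no helper.
\item \emph{Dependent}: $t$ is hooked and has a helper, and either $t$ is an ear or $\seg{vx}$ is a diagonal that bends at $v$.
\end{itemize}
The base of a dependent triangle is called \emph{critical}.

\begin{lemma}\label{lem:types}
Types can be assigned so that no aiding side is critical and no two dependent triangles have the same base.
\end{lemma}
\begin{proof}
Let $t=uvx$ have base $\seg{uv}$ and parent $uvw$. We use the first of the following cases that applies.

\case{1} Some side of $t$ is a convex diagonal. The apex across it sees all of $t$, so $t$ is aided.

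\medskip\noindent
In the remaining cases we may assume that the base bends at $u$, so that $x=x_u$. The neighbors across the other sides were chosen by the second part of the rule. Hence Lemma~\ref{lem:view} applies to each of these sides that is a diagonal, viewed from the opposite corner of $t$.

\case{2} The side $\seg{ux}$ is a diagonal, and the edge that $v$ sees through it is not incident to $u$. Let $y$ be the vertex found by the sweep around $u$ in Lemma~\ref{lem:view}. Since $\angle wux>\pi$, we have $\angle xuy<\pi$. So $y$ is a candidate, and the rule chooses it. Both $\seg{uv}$ and $\seg{ux}$ bend at $u$, and $t$ is paired.

\medskip\noindent
From now on there is a point $q$ on $\ray{vx}$ such that $T=uvq$ lies in $P$ and $\seg{uq}$ is part of an edge $e_u$. If $\seg{ux}$ is an edge, then $q=x$. Otherwise $q\ne x$ is given by Lemma~\ref{lem:view}, and $\seg{ux}$ bends at $x$.

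\case{3} We have $\angle wuq\le3\pi/2$. By Lemma~\ref{lem:slide}, $w$ pulls all of $T$, so $t$ is aided by its base.

\medskip\noindent
In the last two cases $t$ is hooked.

\case{4} The side $\seg{vx}$ is an edge. If $q=x$, then $t$ is an ear, and it is a trap or dependent. Otherwise, let $y$ be the apex across $\seg{ux}$, and let $f'$ be the other endpoint of $e_u$. By Lemma~\ref{lem:view}, $y$ lies in the triangle $xqf'$. The angle of this triangle at $x$ is smaller than its exterior angle at $q$, which is an acute angle of $T$. Hence $\angle vxy<3\pi/2$. By Lemma~\ref{lem:slide}, $t$ is aided by $\seg{ux}$.

\case{5} The side $\seg{vx}$ is a diagonal, with apex $z$. If it bends at $v$, then $t$ is dependent when it has a helper. When it has none, it is aided by $\seg{vx}$, by Lemma~\ref{lem:helper}(b). If $\seg{vx}$ bends at $x$ and $q\ne x$, then $t$ is paired.

It remains to consider that $\seg{vx}$ bends at $x$ and $q=x$. Let $e$, $f$, $q_u$, $q_v$ and $r$ be as in Lemma~\ref{lem:view} for the base of $t$. The convex polygon $urq_vv$ lies in $P$, so the edge that $u$ sees through $\seg{vx}$ is again $e$, and $\ray{ux}$ meets it at $r$. Thus $z$ lies in the triangle $xrf$. The angle of this triangle at $x$ is smaller than its exterior angle at $r$, which is an angle of the triangle $uq_ur$. That angle is acute, because $uq_ur$ has the angle $\angle wux-\pi>\pi/2$ at $u$. Hence $\angle uxz<3\pi/2$. By Lemma~\ref{lem:slide}, $t$ is aided by $\seg{vx}$.

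\medskip\noindent
We turn to the two claims. A diagonal is the base of two triangles only if they are the initial ones, and it can then be critical only if $P$ is rigid. In a rigid polygon every dependent triangle is an ear. Indeed, if $\seg{vx}$ bends at $v$, then $\angle uvg<\pi$, so $u$ sees $g$. The diagonal $\seg{ug}$ crosses $\seg{vw}$, and gives a second triangulation. Since $n\ge5$, two ears cannot share their base, which proves the second claim.

For the first claim, recall that a critical diagonal bends at the hook, and that the parent is obtuse there. If the dependent triangle is an ear, the reflex angle of the bend exceeds $3\pi/2$. We check the aiding sides in turn.
\begin{itemize}
\item In Case~1 the aiding side does not bend.
\item In Case~3 it could only be the base of a dependent initial ear, but $\angle wux\le3\pi/2$.
\item In Case~4 a dependent triangle across $\seg{ux}$ would have hook $x$ and center $u$. It is not an ear, since $\angle vxy<3\pi/2$. Its other side at $u$ cannot bend at $u$, since only the angle $\angle xuq<\pi$ is available there.
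\item In Case~5 the triangle $t$ is acute at the vertex where the aiding side bends.\qedhere
\end{itemize}
\end{proof}

Several dependent triangles may have the same center. The next lemma limits their interaction. We list the neighbors of a vertex from left to right, starting and ending at its two edges. A dependent triangle is \emph{rightward} if, around its center, its helper lies to the right of its hook. Otherwise it is \emph{leftward}.

\begin{lemma}\label{lem:overlap}
Let $t$ be a dependent triangle with hook $u$ and center $v$.
\begin{enumerate}
\item[(a)] The base $\seg{uv}$ is not an inner diagonal of any dependent triangle with center $u$.
\item[(b)] At most one other dependent triangle with center $v$ shares an inner diagonal with $t$. If there is one, the two triangles have opposite directions and different hooks, and the hook of one of them is not an inner vertex of the other.
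\end{enumerate}
\end{lemma}
\begin{proof}
By (F1), a dependent triangle and all of its inner diagonals fit in an angle smaller than $\pi/2$ at its center.

(a) Suppose that $\seg{uv}$ is an inner diagonal of a dependent triangle $t'$ with center $u$. The parent of $t$ is obtuse at $u$, so $t'$ lies in the angle $\angle vuq$, which is between $\pi/2$ and $\pi$. If $t'$ is an ear, one of its sides is $e_u$, which contradicts (F1). Otherwise a side of $t'$ inside this angle bends at $u$, which is impossible in an angle smaller than $\pi$.

(b) Consider two rightward triangles with center $v$. The one further to the right is not an ear, so its left side bends at $v$. Its left neighbor is therefore obtuse at $v$. By (F1), this obtuse triangle separates the inner diagonals of the two triangles. The same holds for two leftward triangles. No dependent triangle with center $v$ has inner diagonals on both sides of a triangle that is obtuse at $v$. Hence $t$ shares inner diagonals with at most one other triangle, which has the opposite direction. The hooks differ by Lemma~\ref{lem:types}. By (F2), they cannot both be inner vertices of the other triangle.
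\end{proof}

\section{Coloring the triangulation}
In this section we color the vertices so that every triangle except the traps receives all colors. If there were no hooked triangles, the $4$-coloring of Tokunaga~\cite{T13} would do. In that coloring, however, a helper $w_i$ repeats the color of the hook whenever $3$ divides $i$. We gain the freedom to avoid this by using pairs of colors.

A \emph{coloring} assigns to each vertex a pair of colors from $\{1,\dots,7\}$, so that adjacent vertices have disjoint pairs. Each triangle then has exactly one \emph{missing color}. The two apexes of a diagonal draw their pairs from the same three colors. We call the diagonal \emph{regular} if these pairs differ. In that case each apex carries the missing color of the opposite triangle. At an irregular diagonal the two triangles have the same missing color.

The \emph{star} of a vertex consists of the triangles incident to it. We first color each star on its own.

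\begin{lemma}\label{lem:local}
The star of each vertex $v$ has a coloring in which
\begin{enumerate}
\item[(i)] every diagonal at $v$ is regular, except possibly the bases of dependent triangles with center $v$, and
\item[(ii)] the helper of every dependent triangle with center $v$ carries the missing color of that triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $v$ the pair $\{6,7\}$. We color intervals of its neighbors with pairs from $\{1,\dots,5\}$, using two operations.

To \emph{extend} an interval that ends at a neighbor $a$, we color the next neighbor. Three pairs are disjoint from the pair of $a$, and at least two of them make $\seg{va}$ regular. So we can extend regularly while avoiding any one prescribed pair.

To \emph{close} a dependent triangle $uvx$, suppose that its hook $u$ and its helper $g$ already have different pairs, and that $x$ is not yet colored. Choose a color $\gamma$ of $g$ that $u$ does not have. Give $x$ the two colors of $\{1,\dots,5\}$ that differ from $\gamma$ and from those of $u$. The missing color is now $\gamma$, so (ii) holds. Only the base $\seg{uv}$ may have become irregular.

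The \emph{span} of a dependent triangle is the interval of neighbors from $x$ to $g$. The diagonals in the interior of the span are exactly the inner diagonals. By Lemma~\ref{lem:overlap}(b), the dependent triangles with center $v$ form groups of size one or two, and different groups share no inner diagonal. We first color the union of the spans of each group.

For a single triangle, we start at $u$, extend up to $g$ while avoiding the pair of $u$, and close the triangle.

Now consider a rightward triangle $t=uvx$ and a leftward triangle $t'=u'vx'$ in one group, with helpers $g$ and $g'$. As they share an inner diagonal, $u$ lies to the left of $u'$. By symmetry we may assume that $u'$ is not an inner vertex of $t$. This leaves two cases.

\case{1} The helper $g$ lies to the left of $u'$. Color the span of $t$ as for a single triangle. Extend to the left until $g'$ is colored. Then extend to the right up to $u'$ while avoiding the pair of $g'$, and close $t'$.

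\case{2} We have $g=u'$. Start at $u'$, extend to the left up to $u$ while avoiding the pair of $u'$, and close $t$. The pair of $x$ also differs from that of $u'$, since it lacks a color of $g$. Continue to the left until $g'$ is colored, still avoiding the pair of $u'$. Then close $t'$.

\medskip\noindent
Finally, we assemble the groups from left to right. The intervals of two groups overlap in at most two consecutive neighbors. We extend the current coloring regularly until the first two vertices of the next interval are colored. We then permute $\{1,\dots,5\}$ in the coloring of that group so that it agrees on these two vertices, and append it. After the last group we extend regularly to the end.
\end{proof}

\begin{theorem}\label{thm:color}
The triangulation has a coloring in which every non-critical diagonal is regular, and the helper of every dependent triangle carries the missing color of that triangle.
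\end{theorem}
\begin{proof}
Color all stars by Lemma~\ref{lem:local}. We first make the stars at the two ends of each diagonal agree on whether it is regular. They can disagree only at a critical diagonal $\seg{uv}$ that is irregular in the star of its center $v$ and regular in the star of its hook $u$. In the star of $u$, permute the three colors not used by $u$ or $v$ on one side of $\seg{uv}$, so that the two apexes receive the same pair. This does not affect the regularity of any other diagonal at $u$. It also preserves (ii), since by Lemma~\ref{lem:overlap}(a) no span at $u$ has vertices on both sides of $\seg{uv}$.

We now glue the stars, permuting the seven colors of each. Order the vertices $v_1,\dots,v_n$ so that $\seg{v_1v_2}$ is an edge of $P$, and each later vertex has exactly two earlier neighbors, with which it forms a triangle. Start with the star of $v_1$. It meets the star of $v_2$ in one triangle, on which the two colorings can be matched.

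For $j\ge3$, let $a_2$ and $a_3$ be the earlier neighbors of $v_j$. Let $a_1$ and $a_4$ be the other apexes of $\seg{v_ja_2}$ and $\seg{v_ja_3}$, if these are diagonals. The vertices of the star of $v_j$ that are already colored are exactly $v_j,a_1,a_2,a_3,a_4$. The triangle $v_ja_2a_3$ uses six colors and misses a color $\gamma$. If $\seg{v_ja_2}$ is irregular, then $a_1$ has the pair of $a_3$. If it is regular, then $a_1$ has $\gamma$ and one color of $a_3$. The same holds for $a_4$, with $a_2$ in place of $a_3$. The two colors of $a_3$, and those of $a_2$, can be exchanged independently. So the coloring of these vertices is determined, up to a permutation of the colors, by which of the two diagonals are regular. The stars of $a_2$ and $a_3$ agree with the star of $v_j$ on this. Hence we can permute the colors of the star of $v_j$ to match, and add it.

The final coloring agrees with the coloring of each star up to a permutation, and so has both properties.
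\end{proof}

\section{Covering the polygon}
Fix a coloring as in Theorem~\ref{thm:color}. For each color $\gamma$, let $B_\gamma$ consist of the vertices that carry $\gamma$, together with the tip $x$ of every trap whose missing color is $\gamma$.

\begin{lemma}\label{lem:cover}
Each $B_\gamma$ is a pulling set.
\end{lemma}
\begin{proof}
Let $p$ be a point of a triangle $\Delta$. If $\gamma$ is not the missing color of $\Delta$, or if $\Delta$ is a trap, then a corner of $\Delta$ belongs to $B_\gamma$. Otherwise the apex across every regular side of $\Delta$ carries $\gamma$, and there are three cases.

\case{1} The triangle $\Delta$ is aided. Its aiding side is not critical, and so it is regular. The apex across it pulls $p$.

\case{2} The triangle $\Delta=uvx$ is dependent. Its helper $g$ carries $\gamma$, and by Lemma~\ref{lem:helper}(a) it pulls $p$ unless $\seg{vx}$ bends at $v$ and $\angle pvg>\pi$. In that event the apex $z$ across $\seg{vx}$ satisfies $\angle pvz<\pi$, so $p$ sees $z$. The diagonal $\seg{vx}$ is not critical, because $\Delta$ is acute at $v$. Thus $z$ carries $\gamma$.

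\case{3} The triangle $\Delta=uvw$ is paired, and its sides $\seg{uv}$ and $\seg{uw}$ bend at $u$. Let $x$ and $a$ be the apexes across these sides. Since $\angle pux+\angle pua<2\pi$, one of the two angles is less than $\pi$, and $p$ sees the corresponding apex. If both sides are regular, we are done.

Suppose that $\seg{uv}$ is irregular. Then $t=uvx$ is a dependent triangle with hook $u$ and parent $\Delta$. Its missing color is also $\gamma$, so its helper $g$ carries $\gamma$. If $p\notin H$, then $g$ pulls $p$ by Lemma~\ref{lem:helper}(a), since either $t$ is an ear or $\angle pvg\le\angle uvg<\pi$. If $p\in H$, then $\angle qup>3\pi/2$. Hence $\angle pua<\pi/2$, and $p$ sees $a$.

It remains to show that $\seg{uw}$ is regular. If it were critical, its hook would be $u$, and the angle from $\seg{uv}$ to the second edge at $u$ would exceed $3\pi/2$. Together with $\angle vuq>\pi/2$, this gives an interior angle larger than $2\pi$.
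\end{proof}

\begin{lemma}\label{lem:traps}
There are at most $(2n+3)/7$ traps.
\end{lemma}
\begin{proof}
Consider a trap with tip $x$ and center $v$. The interior angles of $P$ at these vertices are $\varphi(x)-\pi$ and $\varphi(w_m)-\varphi(x)$. As $w_m$ is an inner vertex, their sum is less than $\pi/2$ by (F1).

Different traps have different tips. A tip is not a center, because no diagonal is incident to it. If two traps had the same center, their hooks would differ, since $n\ge5$. Each hook would be an inner vertex of the other trap, which contradicts (F2). So $E\ge1$ traps have $2E$ distinct tips and centers. Summing all interior angles of $P$ gives
\[
(n-2)\pi<E\cdot\frac{\pi}{2}+(n-2E)\cdot2\pi ,
\]
that is, $7E<2n+4$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Every simple polygon with $n$ vertices has a pulling set of size at most $\lfloor(16n+3)/49\rfloor$. In particular, it can be covered by this many beacons placed at vertices.
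\end{theorem}
\begin{proof}
By Lemma~\ref{lem:limit}, we may assume that no three vertices are collinear. The case $n\le4$ is trivial. Otherwise, each vertex has two colors and each trap adds one beacon. By Lemma~\ref{lem:traps},
\[
|B_1|+\dots+|B_7|\le2n+\frac{2n+3}{7}=\frac{16n+3}{7}.
\]
The smallest of these sets has the required size. It is a pulling set by Lemma~\ref{lem:cover}, and covers $P$ by Lemma~\ref{lem:pull}.
\end{proof}

\subsection{Polygons with holes}
Pulling sets are defined in the same way for polygons with holes, and Lemma~\ref{lem:pull} holds with the same proof. This extends the bound as follows.

\begin{theorem}
Every polygon with $n$ vertices and $h$ holes can be covered by $\lfloor(16n+130h+3)/49\rfloor$ vertex beacons. This is less than $\lfloor(n+h)/3\rfloor$ whenever $n\ge341h+108$.
\end{theorem}
\begin{proof}
Triangulate the polygon $P$, and choose a spanning tree of the dual graph. Cut $P$ along the $h$ diagonals that the tree does not cross. The result is a degenerate simple polygon with $n+2h$ vertices, and by shrinking it slightly we obtain simple polygons that converge to it. Theorem~\ref{thm:main} and the proof of Lemma~\ref{lem:limit} give at most $(16(n+2h)+3)/49$ vertices that pull all points of $P$, provided that the cuts are counted as edges.

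Add the at most $2h$ endpoints of the cuts. A point that is pulled via a cut sees one of these endpoints, and every other point is pulled in $P$ itself. So we obtain a pulling set of $P$ of size at most $(16n+130h+3)/49$. For $n\ge341h+108$ this is less than $(n+h-2)/3\le\lfloor(n+h)/3\rfloor$.
\end{proof}

\end{document}
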